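\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\swapnumbers
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\osc}{\mathcal{O}}
\newcommand{\dis}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\norm}[2]{\lVert #1\rVert_{#2}}

\begin{document}

\title{Compressible miscible displacement\\ with unbounded dispersion in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Douglas--Roberts system for compressible miscible fluids in a two-dimensional porous medium, with the Bear--Scheidegger dispersion tensor, which grows linearly in the velocity. We show that it has a global strong solution, unique among weak solutions that satisfy the energy inequalities. The data, the number of components, the viscosity ratio and the compressibility ratio are arbitrary. The main step is a bound on the pressure gradient. Where this gradient is large, the concentrations evolve much faster than the pressure, and we exploit the gap between the two time scales through a logarithmic cut-off, hole-filling and the John--Nirenberg inequality. The bound is local, so it also yields solutions that regularise instantly from bounded data.
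\end{abstract}

\section{Introduction}
Miscible displacement is one of the basic flow processes in porous media, underlying both solvent flooding of oil reservoirs and the transport of contaminants in aquifers. The standard model for compressible fluids is due to Douglas and Roberts \cite{DR}. This paper gives a large-data theory of that model in two dimensions with mechanical dispersion included.

Let $\Omega\subset\R^2$ be a bounded smooth domain with outer normal $\nu$, let $\Omega_T=\Omega\times(0,T)$, and let $\Sigma=\{c\in[0,1]^N:\sum_i c_i=1\}$. We seek a pressure $p$ and concentrations $c=(c_1,\dots,c_N)\in\Sigma$ with
\begin{equation}\label{eq:pde}
\begin{aligned}
\phi z(c)\partial_t p+\dv u&=q,\qquad u=-\mu(c)^{-1}K\nabla p,\\
\phi\partial_t c_i+\phi c_i(z_i-z(c))\partial_t p+u\cdot\nabla c_i&=\dv(D(u)\nabla c_i)+(\hat c_i-c_i)q^+
\end{aligned}
\end{equation}
in $\Omega_T$, subject to
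\begin{equation}\label{eq:bc}
u\cdot\nu=0,\quad D(u)\nabla c_i\cdot\nu=0\quad\text{on }\partial\Omega,\qquad (p,c)(0)=(p_0,c_0).
\end{equation}
Here $z_i>0$ is the compressibility of the $i$th component, $z(c)=\sum_i z_ic_i$, and
\[
D(u)=\phi\Big((d_m+d_t|u|)I+(d_l-d_t)\frac{u\otimes u}{|u|}\Big),\qquad d_m,d_l,d_t>0,
\]
is the Bear--Scheidegger tensor \cite{Bear}. It is globally Lipschitz in $u$ but not differentiable at $u=0$. Throughout, the porosity $\phi>0$ and the symmetric positive definite permeability $K$ are smooth on $\overline\Omega$, and the viscosity $\mu$ is positive and $C^1$ near $\Sigma$. The well rate $q$ lies in $L^\infty(\Omega_T)$, and the injected concentration $\hat c\colon\Omega_T\to\Sigma$ is measurable.

Error estimates for \eqref{eq:pde} presuppose a regular solution \cite{ChenC,ChouLi,DR}. The system has been analysed in one space dimension by Feng \cite{Feng94} and by Amirat and Moussaoui \cite{AM}. In several dimensions, weak solutions were constructed by Amirat, Hamdache and Ziani \cite{AHZ} for constant viscosity, and by Choquet \cite{Choquet} with coupling through both viscosity and compressibility. For the incompressible model, whose pressure equation is elliptic, see \cite{ChenEwing,Feng95} on weak solutions and \cite{XuPartial} on partial regularity. Xu \cite{Xu} obtained global strong solutions of a planar groundwater model with the same dispersion tensor, in which the velocity comes from a Poisson equation with constant coefficients. As far as we know, global regularity and uniqueness for \eqref{eq:pde} with the tensor $D(u)$ have remained open in dimension two and higher.

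The obstacle is a circularity. Gradient estimates for $p$ require a modulus of continuity for $c$. The De Giorgi--Nash theorem provides one only when $D(u)$ is bounded, that is, when $\nabla p$ is. Being in the plane does not by itself resolve this, since parabolic systems can blow up there \cite{Mooney}.

To define weak solutions we put the system in divergence form. Set $h(c)=1/z(c)$ and $\beta_i(c)=c_i(z_i-z(c))/z(c)$, and write $y_0=p$ and $y_i=c_i$ for $i\geq1$. Eliminating $\partial_tp$ from the second line of \eqref{eq:pde} gives
\begin{equation}\label{eq:div}
\phi\partial_ty_i=\dv\cJ_i+\cR_i\qquad(0\leq i\leq N),
\end{equation}
where $\cJ_0=-h(c)u$, $\cR_0=u\cdot\nabla h(c)+h(c)q$ and, for $i\geq 1$,
\[
\cJ_i=D(u)\nabla c_i+\beta_i(c)u,\qquad
\cR_i=-u\cdot\nabla(c_i+\beta_i(c))-\beta_i(c)q+(\hat c_i-c_i)q^+.
\]

\begin{defn}[Weak solution]
Let $p_0\in L^\infty(\Omega)$ and let $c_0\colon\Omega\to\Sigma$ be measurable; denote these data by $y_i^0$. A pair $(p,c)$ with components in $L^2(0,T;H^1(\Omega))$ is a \emph{weak solution} if $p$ is bounded, $c\in\Sigma$ a.e., $|u||\nabla c|^2\in L^1(\Omega_T)$, and for $0\leq i\leq N$,
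\begin{gather}
\int_0^T\!\!\int_\Omega(-\phi y_i\partial_t\eta+\cJ_i\cdot\nabla\eta-\cR_i\eta)=\int_\Omega\phi y_i^0\eta(0),\label{eq:weak}\\
\frac12\int_\Omega\phi y_i(t)^2+\int_0^t\!\!\int_\Omega(\cJ_i\cdot\nabla y_i-\cR_iy_i)\leq\frac12\int_\Omega\phi(y_i^0)^2\label{eq:energy}
\end{gather}
for all $\eta\in C^\infty(\overline{\Omega_T})$ with $\eta(T)=0$ and for almost all $t$.
\end{defn}
By H\"older's inequality, $\cJ_i$ and $\cR_i$ then lie in $L^{4/3}(\Omega_T)$. We write $W^{2,1}_s$ for the space of functions $y$ with $y,\nabla y,\nabla^2y,\partial_ty\in L^s$.

\begin{defn}[Strong solution]
A \emph{strong solution} is a pair $(p,c)$ with components in $W^{2,1}_s(\Omega_T)$ for some $s>4$ such that $c\in\Sigma$, \eqref{eq:pde} holds a.e., and \eqref{eq:bc} holds.
\end{defn}
Where $u\cdot\nu=0$, the vector $D(u)\nu$ is a positive multiple of $\nu$. The boundary conditions are therefore equivalent to
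\begin{equation}\label{eq:bc2}
K\nabla p\cdot\nu=0,\qquad\partial_\nu c=0.
\end{equation}
Our three main theorems are as follows.

\begin{theorem}[Existence of strong solutions]\label{thm:strong}
Let $p_0$ and $c_0\colon\Omega\to\Sigma$ be of class $W^{2,\infty}$ and satisfy \eqref{eq:bc2}. For every $T>0$ there is a strong solution, and it lies in $W^{2,1}_s(\Omega_T)$ for all $s<\infty$.
\end{theorem}

\begin{theorem}[Uniqueness and continuous dependence]\label{thm:unique}
Let $(p,c)$ be a weak solution and $(\bar p,\bar c)$ a strong solution, with the same $q$ and $\hat c$. For almost all $t$,
\[
\norm{(p,c)(t)-(\bar p,\bar c)(t)}{L^2(\Omega)}\leq C\norm{(p_0,c_0)-(\bar p_0,\bar c_0)}{L^2(\Omega)},
\]
where $C$ depends on $(p,c)$ only through $\norm{p}{L^\infty}$. In particular, the solution in Theorem \ref{thm:strong} is the only weak solution with its data.
\end{theorem}

\begin{theorem}[Regularisation of bounded data]\label{thm:rough}
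For every $p_0\in L^\infty(\Omega)$ and every measurable $c_0\colon\Omega\to\Sigma$ there is a weak solution that lies in $W^{2,1}_s(\Omega\times(\tau,T))$ for all $\tau>0$ and $s<\infty$. These norms have bounds that depend on the initial data only through $\norm{p_0}{L^\infty}$.
\end{theorem}

The theorems rest on a local bound for $\nabla p$ (Theorem \ref{thm:local}). Suppose $|\nabla p|$ has a large maximum $M$. In the time that $p$ needs to diffuse over a distance $r$, the concentrations can diffuse over a distance $\sqrt M r$. A logarithmic cut-off within this gap shows that $\nabla p/M$ has mean oscillation $O((\log M)^{-1/2})$. Widman's hole-filling technique \cite{Widman} improves this to $(\log M)^{-2}$ wherever the mean of $\nabla p/M$ is not small. The set on which the dispersion degenerates is then smaller than any power of $1/M$. This permits a Campanato iteration \cite{Campanato} on cylinders scaled intrinsically, in the manner of \cite{DiB}. The first two steps are two-dimensional, and we make no claim in three dimensions. Nor do we claim uniqueness for the data of Theorem \ref{thm:rough}.

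\section{Preliminaries}
\subsection{Boxes and mean oscillation}
Let $S_r(x)\subset\R^2$ be the open square with centre $x$ and side $2r$. A \emph{box} is a set
\[
Q_r(X)=S_r(x)\times(t-r^2,t],\qquad X=(x,t),
\]
and $Q_r=Q_r(0)$ unless another vertex is understood. For a set $Q$ of positive measure put
\[
(y)_Q=\fint_Qy,\qquad\osc(y,Q)=\Big(\fint_Q|y-(y)_Q|^2\Big)^{1/2}.
\]
Then
\begin{equation}\label{eq:tele}
|(y)_{Q_{r/2}(X)}-(y)_{Q_r(X)}|\leq4\,\osc(y,Q_r(X)).
\end{equation}
Each box splits, up to a null set, into sixteen boxes of half the radius. The dyadic proof of the John--Nirenberg inequality \cite{JN} therefore applies: if $\osc(y,Q')\leq\delta$ for all boxes $Q'$ contained in a box $Q$, then
\begin{equation}\label{eq:JN}
|Q\cap\{|y-(y)_Q|\geq\kappa\}|\leq Ce^{-\kappa/(C\delta)}|Q|\qquad(\kappa>0).
\end{equation}

\begin{lem}\label{lem:iter}
Let $\theta,\alpha\in(0,1)$ satisfy $\theta^\alpha\geq3/4$, and let $a,b\geq0$. Suppose $\psi\colon[r,R]\to[0,2]$ satisfies $\psi(\theta\rho)\leq\frac12\psi(\rho)+a+b(\rho/R)^\alpha$ for $r/\theta\leq\rho\leq R$. Then
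\[
\psi(r)\leq6(1+b)(r/R)^\alpha+2a.
\]
\end{lem}
\begin{proof}
Write $r=\theta^k\rho$ with $\theta R<\rho\leq R$. Iteration gives $\psi(r)\leq2^{1-k}+2a+4b\theta^{k\alpha}$, and $2^{-k}\leq\theta^{k\alpha}\leq\frac43(r/R)^\alpha$.
\end{proof}

\subsection{Linear parabolic equations}
The next lemma combines the De Giorgi--Nash theorem with Meyers' perturbation argument \cite{Meyers}. Its proof is in the appendix. It matters below that $m<2$.

\begin{lem}\label{lem:compare}
For $\lambda>1$ there are $\gamma\in(0,1)$, $m\in(4/3,2)$ and $C$ with the following property. Let $a$ be a measurable symmetric matrix with $\lambda^{-1}I\leq a\leq\lambda I$. Suppose $y,\nabla y,G,g\in L^2(Q_1)$ and $\partial_ty=\dv(a\nabla y+G)+g$ in $Q_1$. Then for $0<\theta\leq1$,
\[
\osc(y,Q_\theta)\leq C\theta^\gamma\osc(y,Q_1)+C\theta^{-2}\big(\norm{G}{L^m(Q_1)}+\norm{g}{L^2(Q_1)}\big).
\]
\end{lem}

We also use maximal regularity in the following form; see \cite[Chapter IV, \S9]{LSU} and \cite{DHP}.

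\begin{theorem}\label{thm:mr}
Let $s>4$. Let $a$ be symmetric, uniformly elliptic and H\"older continuous on $\overline{\Omega_T}$, let $b,f\in L^s(\Omega_T)$, and let $n$ be $\nu$ or $K\nu$. If $y^0\in W^{2-2/s,s}(\Omega)$ and $n\cdot\nabla y^0=0$ on $\partial\Omega$, then
\[
\partial_ty-a:\nabla^2y-b\cdot\nabla y=f,\qquad n\cdot\nabla y=0\text{ on }\partial\Omega,\qquad y(0)=y^0
\]
has a unique solution in $W^{2,1}_s(\Omega_T)$, and $\norm{y}{W^{2,1}_s}\leq C(\norm{f}{L^s}+\norm{y^0}{W^{2-2/s,s}})$. The constant depends on $a$ and $b$ only through the ellipticity, a H\"older norm of $a$, and $\norm{b}{L^s}$.
\end{theorem}
For $s>4$ the space $W^{2,1}_s(\Omega_T)$ embeds into $C([0,T];W^{2-2/s,s}(\Omega))$. Its elements and their gradients are H\"older continuous with exponent $1-4/s$ in the parabolic metric.

\subsection{Preliminary results}\label{sec:structure}
The gradient bound uses only the structure of the equations. Let $\Lambda\geq1$ and $p\in W^{2,1}_s(Q_1)$ with $s>4$. Let $c\in C(\overline{Q_1};\R^N)$ with $\nabla c\in L^\infty$ and $\partial_tc\in L^2$. We say that $(p,c)$ is of \emph{class $\Lambda$} if $|p|\leq\Lambda$, $|c|\leq1$ and
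\begin{equation}\label{eq:S}
\partial_tp=A:\nabla^2p+f,\qquad\partial_tc_i=\dv(B\nabla c_i+F_i)+g_i\qquad\text{in }Q_1,
\end{equation}
where $A$ and $B$ are measurable and symmetric, $A$ is Lipschitz in $x$ and, with $w=1+|\nabla p|$,
\begin{gather*}
\Lambda^{-1}I\leq A\leq\Lambda I,\qquad|\nabla A|\leq\Lambda(1+|\nabla c|),\qquad\Lambda^{-1}wI\leq B\leq\Lambda wI,\\
|F|\leq\Lambda w,\qquad|f|+|g|\leq\Lambda w(1+|\nabla c|).
\end{gather*}
In statements about such pairs, constants depend only on $\Lambda$ and $N$ unless we say otherwise.

For the rest of this section, let $(p,c)$ be of class $\Lambda$, let $M\geq2$, and let $Q_*\subset Q_1$ be a box on which $|\nabla p|\leq2M$. Put
\[
\epsilon=1/M,\qquad v=\epsilon\nabla p,\qquad\omega=\epsilon+|v|,
\]
so that $|v|\leq2$ and $\epsilon\leq\omega\leq3$ on $Q_*$. Differentiating the first equation in \eqref{eq:S} and using $\partial_jv_l=\partial_lv_j$, we find
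\begin{equation}\label{eq:v}
\partial_tv_j=\dv(A\nabla v_j+G_j),\qquad|G|\leq C\omega(1+|\nabla c|),
\end{equation}
where, summing over repeated indices,
\[
(G_j)_k=v_l\partial_jA_{kl}+\delta_{jk}(\epsilon f-v_l\partial_iA_{il}).
\]
With $a=\epsilon B$, and after renaming $\epsilon F$ and $\epsilon g$ as $F$ and $g$, the second equation becomes
\begin{equation}\label{eq:c}
\begin{gathered}
\epsilon\partial_tc_i=\dv(a\nabla c_i+F_i)+g_i,\\
\Lambda^{-1}\omega I\leq a\leq\Lambda\omega I,\qquad|F|\leq\Lambda\omega,\qquad|g|\leq\Lambda\omega(1+|\nabla c|).
\end{gathered}
\end{equation}
We measure the dissipation on a box by
\[
\dis(Q_r(X))=r^{-2}\iint_{Q_r(X)}\omega|\nabla c|^2.
\]

\begin{lem}\label{lem:cacc}
Let $S$ be a square with $S\times(t_1,t_2]\subset Q_*$. Let $\zeta$ be Lipschitz on this set, with $0\leq\zeta\leq1$, and let it vanish on $\partial S$ and at $t=t_1$. For every $b\in\R^N$ with $|b|\leq1$,
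\[
\iint\zeta^2\omega|\nabla c|^2\leq C\iint\big(|\nabla\zeta|^2+\epsilon|\partial_t\zeta|\big)|c-b|^2+C\iint\zeta^2.
\]
\end{lem}
\begin{proof}
Test \eqref{eq:c} with $\zeta^2(c_i-b_i)$, sum over $i$, and drop the term at $t_2$. Since $|c-b|\leq2$, the left hand side is at most
\[
C\iint\Big(\epsilon|\partial_t\zeta||c-b|^2+\omega(1+|\nabla c|)\big(\zeta|\nabla\zeta||c-b|+\zeta^2\big)\Big).
\]
Now use Young's inequality and $\omega\leq3$.
\end{proof}

\begin{lem}\label{lem:vstep}
There is $\theta\in(0,1)$ such that, whenever $Q_r(X)\subset Q_*$,
\begin{equation}\label{eq:vstep}
\osc(v,Q_{\theta r}(X))\leq\tfrac12\osc(v,Q_r(X))+C\big(\dis(Q_r(X))^{1/2}+r\big).
\end{equation}
If $Q_{4r}(X)\subset Q_*$, then also $r^2\fint_{Q_r(X)}|\nabla v|^2\leq C$.
\end{lem}
\begin{proof}
Rescale $Q_r(X)$ to $Q_1$. Then $G$ in \eqref{eq:v} is replaced by $rG$, whose $L^2(Q_1)$ norm is at most $C(\dis(Q_r(X))^{1/2}+r)$. So \eqref{eq:vstep} follows from Lemma \ref{lem:compare}. If $Q_{4r}(X)\subset Q_*$, Lemma \ref{lem:cacc} with $b=0$ gives $\dis(Q_{2r}(X))\leq C$. The last claim follows on testing \eqref{eq:v} with $\zeta^2v_j$, where $\zeta$ is a cut-off for $Q_{2r}(X)$.
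\end{proof}

The next lemma gives decay of the oscillation if the set where $\omega$ is small has density below a power of $\epsilon$. It uses the short cylinders
\[
P_r(x,t)=S_r(x)\times(t-\epsilon r^2,t].
\]

\begin{lem}\label{lem:decay}
For $\omega_0\in(0,1)$ there are positive constants $\sigma,k,\alpha,C$, depending only on $\Lambda,N,\omega_0$, with the following property. Suppose $Q_R(X_0)\subset Q_*$, where $X_0=(x_0,t_0)$, and
\begin{equation}\label{eq:thin}
|Q_\rho(X_0)\cap\{\omega<\omega_0\}|\leq\sigma\epsilon^k|Q_\rho|\qquad\text{for all }\rho\leq R.
\end{equation}
Then $\osc(c,P_r(X_0))+\osc(v,Q_r(X_0))\leq C(r/R)^\alpha$ for all $r\leq R$.
\end{lem}
\begin{proof}
Fix $r\leq R$ and $t_1\in[t_0-r^2/2,t_0]$. For $\rho\in[r,R]$ the cylinder $P_\rho=P_\rho(x_0,t_1)$ lies in $Q_\rho(X_0)$, because $\epsilon\leq1/2$. Put $\psi(\rho)=\osc(c,P_\rho)$. Change variables so that $P_\rho$ becomes $Q_2$ and $P_{\rho/2}$ becomes $Q_1$. Then \eqref{eq:c} reads
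\[
\partial_tc_i=\dv\big(a\nabla c_i+\tfrac\rho2F_i\big)+\tfrac{\rho^2}4g_i.
\]
Lemma \ref{lem:cacc} with $b=(c)_{P_\rho}$ gives, in the new variables,
\begin{equation}\label{eq:fastcacc}
\norm{\omega^{1/2}\nabla c}{L^2(Q_1)}\leq C(\psi(\rho)+\rho).
\end{equation}
In these variables $\rho^2|g|\leq C\omega(\rho^2+\rho|\nabla c|)$, so $\rho F$ and $\rho^2g$ have $L^2(Q_1)$ norm at most $C\rho$.

By \eqref{eq:thin}, the set $E=Q_1\cap\{\omega<\omega_0\}$ has measure at most $C\sigma\epsilon^{k-1}$. Let $\hat a=I$ on $E$ and $\hat a=a$ elsewhere. The ellipticity of $\hat a$ depends only on $\Lambda$ and $\omega_0$. Let $m$ be the corresponding exponent in Lemma \ref{lem:compare}, put $\kappa=\frac1m-\frac12>0$, and define $k$ by $(k-1)\kappa=\frac12$. Since $\omega\geq\epsilon$, H\"older's inequality and \eqref{eq:fastcacc} give
\[
\norm{(a-\hat a)\nabla c}{L^m(Q_1)}\leq C|E|^\kappa\epsilon^{-1/2}(\psi(\rho)+\rho)\leq C\sigma^\kappa(\psi(\rho)+\rho).
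\]
Apply Lemma \ref{lem:compare} with the matrix $\hat a$ and $G=(a-\hat a)\nabla c_i+\frac\rho2F_i$. For $\sigma\leq1$ we obtain
\[
\psi(\theta\rho/2)\leq C(\theta^\gamma+\theta^{-2}\sigma^\kappa)\psi(\rho)+C\theta^{-2}\rho.
\]
Choose $\theta$, and then $\sigma$, so that the factor in front of $\psi(\rho)$ is at most $1/2$. As $R\leq1$, Lemma \ref{lem:iter} yields $\psi(r)\leq C(r/R)^\alpha$ for some $\alpha\in(0,1)$. The case $t_1=t_0$ is the claim for $c$.

By \eqref{eq:fastcacc} we now have, in the original variables,
\[
r^2\fint_{P_{r/2}(x_0,t_1)}\omega|\nabla c|^2\leq C(r/R)^{2\alpha}.
\]
The box $Q_{r/2}(X_0)$ is covered by $\lceil M\rceil$ of these cylinders, each of measure $\epsilon|Q_{r/2}|$. Hence $\dis(Q_{r/2}(X_0))\leq C(r/R)^{2\alpha}$ for all $r\leq R$. The claim for $v$ follows from \eqref{eq:vstep} and Lemma \ref{lem:iter}, after decreasing $\alpha$ if necessary.
\end{proof}

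\section{Well-posedness}
We start with a solution on a short time interval.

\begin{theorem}\label{thm:short}
Let $s>4$. Let $p_0\in W^{2-1/s,2s}(\Omega)$ and $c_0\in W^{2-2/s,s}(\Omega;\Sigma)$ satisfy \eqref{eq:bc2}. For some $\tau>0$ there is a strong solution on $\Omega_\tau$ with $p\in W^{2,1}_{2s}$ and $c\in W^{2,1}_s$.
\end{theorem}
\begin{proof}
Let $\kappa=\frac12(1-4/s)$. Let $\mathcal X$ be the space of functions on $\overline{\Omega_\tau}$ that are, together with their gradients, $\kappa$-H\"older in the parabolic metric. Let $\mathcal B$ be a closed ball in $\mathcal X$ about $c_0$. Its radius is independent of $\tau$ and so small that $z(\tilde c)$ and $\mu(\tilde c)$ are defined and uniformly positive for $\tilde c\in\mathcal B$.

Given $\tilde c\in\mathcal B$, extend it by $\tilde c(\tau)$ for $t>\tau$. Using Theorem \ref{thm:mr}, solve in turn on $\Omega_T$
\begin{align*}
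\phi z(\tilde c)\partial_tp+\dv u&=q,\qquad u=-\mu(\tilde c)^{-1}K\nabla p,\\
\phi\partial_tc_i-\dv(D(u)\nabla c_i)&=-\phi\tilde c_i(z_i-z(\tilde c))\partial_tp-u\cdot\nabla\tilde c_i+(\hat c_i-\tilde c_i)q^+,
\end{align*}
with \eqref{eq:bc2} and the given initial data. Then $p$ is bounded in $W^{2,1}_{2s}$. So $D(u)$ is bounded in a H\"older space and its gradient is bounded in $L^s$, and hence $c$ is bounded in $W^{2,1}_s$. These bounds do not depend on $\tilde c$ or $\tau$.

The functions $c-c_0$ and $\nabla(c-c_0)$ are uniformly $2\kappa$-H\"older and vanish at $t=0$, so $\norm{c-c_0}{\mathcal X}\leq C\tau^{\kappa/2}$. For small $\tau$ the map $\tilde c\mapsto c$ therefore sends $\mathcal B$ into a compact subset of itself. It is continuous, by the bounds above and uniqueness for the two linear problems. Schauder's theorem provides a fixed point.

Each of the functions $y=c_i$ and $y=\pm(\sum_ic_i-1)$ satisfies $y(0)\geq0$, $\partial_\nu y=0$ and
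\[
\phi\partial_ty-\dv(D(u)\nabla y)+u\cdot\nabla y+Vy\geq0
\]
for some $V\in L^2(\Omega_\tau)$. Test with the negative part $y^-$ and use
\[
\int_\Omega|V|(y^-)^2\leq C\norm{V}{L^2(\Omega)}\norm{y^-}{L^2(\Omega)}\norm{y^-}{H^1(\Omega)}.
\]
Gronwall's inequality gives $y\geq0$, so $c\in\Sigma$.
\end{proof}

\subsection{Uniform estimates}
\begin{theorem}[Local gradient bound]\label{thm:local}
If $(p,c)$ is of class $\Lambda$, then $|\nabla p|\leq C$ on $Q_{1/2}$. Moreover, $c$ and $\nabla p$ are H\"older continuous on $Q_{1/4}$. The bound, the H\"older exponent and the H\"older norms depend only on $\Lambda$ and $N$.
\end{theorem}

We prepare the proof with three lemmas. They use the notation of \S\ref{sec:structure} with
\begin{equation}\label{eq:setting}
Q_*=Q_{M^{-1/8}}(X_0)\subset Q_1,\qquad|\nabla p|\leq2M\text{ on }Q_*,
\end{equation}
where $M$ is sufficiently large in terms of $\Lambda$ and $N$. Set
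\[
L=\log M,\qquad\mathcal Q'=Q_{M^{-2/3}}(X_0),\qquad\mathcal Q''=Q_{M^{-3/4}}(X_0).
\]

\begin{lem}\label{lem:log}
Every box $Q\subset\mathcal Q'$ satisfies $\osc(v,Q)\leq CL^{-1/2}$.
\end{lem}
\begin{proof}
Let $X=(x_1,t_1)\in\mathcal Q'$, $r\leq M^{-1/2}$ and $R=M^{1/4}r$. The function
\[
\chi(x)=\min\Big\{1,\frac{\log^+(R/|x-x_1|_\infty)}{\log(R/r)}\Big\}
\]
equals $1$ on $S_r(x_1)$, vanishes outside $S_R(x_1)$, and satisfies $\int|\nabla\chi|^2\leq C/L$. Let $\eta(t)$ increase linearly from $0$ at $t_1-2r^2$ to $1$ at $t_1-r^2$, and equal $1$ afterwards. Lemma \ref{lem:cacc} with $\zeta=\chi\eta$ and $b=0$ gives
\[
\dis(Q_r(X))\leq C\big(L^{-1}+\epsilon R^2r^{-2}+R^2\big)\leq C(L^{-1}+M^{-1/2})\leq CL^{-1}.
\]
Now use \eqref{eq:vstep} and Lemma \ref{lem:iter}, starting from the radius $M^{-1/2}$. For $r\leq M^{-2/3}$ we get $\osc(v,Q_r(X))\leq CM^{-\alpha/6}+CL^{-1/2}\leq CL^{-1/2}$.
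\end{proof}

Through \eqref{eq:JN}, this gives exceptional sets of density $e^{-\sqrt L/C}$. That is too large for \eqref{eq:thin}, but small enough to improve the lemma itself.

\begin{lem}\label{lem:hole}
If $Q\subset\mathcal Q''$ is a box with $|(v)_Q|\geq1/8$, then $\osc(v,Q)\leq L^{-2}$.
\end{lem}
\begin{proof}
Translate so that $Q=Q_r$. Let $j=\lfloor L^{1/4}\rfloor$, $\ell=2^j$ and $R=\ell^2r$. Then $Q_{4R}\subset\mathcal Q'$ for large $M$.

\paragraph{The exceptional set.}
By \eqref{eq:tele} and Lemma \ref{lem:log}, $|(v)_{Q_R}|\geq\frac18-CjL^{-1/2}\geq\frac19$. So by \eqref{eq:JN} the set $E=Q_R\cap\{|v|<\frac1{10}\}$ has measure at most $Ce^{-\sqrt L/C}|Q_R|$. Let $E(t)$ be its slice at time $t$, and put
\[
\delta(t)=r^{-2}\int_{E(t)}(1+R|\nabla v|)\,dx+R^2.
\]
The Cauchy--Schwarz inequality and the last part of Lemma \ref{lem:vstep} give, for $r\leq\varrho\leq\ell r$,
\begin{equation}\label{eq:defect}
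\varrho^{-2}\int_{-2\varrho^2}^0\delta(t)\,dt\leq C\ell^8e^{-\sqrt L/C}+2R^2\leq L^{-6}.
\end{equation}

\paragraph{A Poincar\'e inequality.}
Let $r\leq\rho\leq R/2$, $U=S_{2\rho}\setminus\overline{S_\rho}$ and $-R^2<t\leq0$. Write $W_V(t)=\int_V\omega|\nabla c|^2\,dx$. Choose $\varphi\in C_c^\infty(U)$ with $\int\varphi=1$, $0\leq\varphi\leq C\rho^{-2}$ and $|\nabla\varphi|\leq C\rho^{-3}$, and put $\bar c(t)=\int\varphi c\,dx$. We claim that
\begin{equation}\label{eq:poinc}
\fint_V|c-\bar c(t)|^2\,dx\leq C\big(W_V(t)+\delta(t)\big)\qquad\text{for }V=U\text{ and }V=S_{2\rho}.
\end{equation}
To see this, let $y=\min\{1,(20|v|-1)^+\}\,c$. Then $y=c$ outside $E$, and
\[
|\nabla y|\leq C\omega^{1/2}|\nabla c|+C\mathbf 1_E|\nabla v|.
\]
The planar Sobolev--Poincar\'e inequality gives
\[
\Big(\fint_V|y-(y)_V|^2\Big)^{1/2}\leq C\rho\fint_V|\nabla y|\leq C\big(W_V^{1/2}+\delta\big).
\]
The left hand side is at most $1$, so its square is at most $C(W_V+\delta)$. Since $\fint_V|c-y|^2\leq C\delta$, the same bound holds for $\fint_V|c-(y)_V|^2$. Finally, $|\bar c-(y)_V|^2\leq C\fint_V|c-(y)_V|^2$, and \eqref{eq:poinc} follows.

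Testing \eqref{eq:c} with $\varphi$ shows that the motion of $\bar c$ is controlled by the dissipation in $U$ alone:
\begin{equation}\label{eq:mean}
\big(\epsilon\rho^2|\bar c\,'|\big)^2\leq C(W_U+\rho^2)\leq C(W_U+\delta).
\end{equation}

\paragraph{Filling the hole.}
Let $H\geq1$ be a constant to be chosen. Let $J\subset(-R^2,0]$ be an interval of length $H\epsilon\rho^2$, let $J^+$ be its later half, and let $b$ be the value of $\bar c$ at its right endpoint. By \eqref{eq:mean},
\[
\int_J|\bar c-b|^2\leq|J|^2\int_J|\bar c\,'|^2\leq CH^2\int_J(W_U+\delta).
\]
Apply Lemma \ref{lem:cacc} on $S_{2\rho}\times J$, with a product cut-off that equals $1$ on $S_\rho\times J^+$ and satisfies $|\nabla\zeta|\leq C\rho^{-1}\mathbf 1_U$ and $\epsilon|\partial_t\zeta|\leq2/(H\rho^2)$. Together with \eqref{eq:poinc} this gives
\begin{align*}
\int_{J^+}W_{S_\rho}&\leq C\int_J\Big(\fint_U|c-b|^2+\frac1H\fint_{S_{2\rho}}|c-b|^2+\rho^2\Big)\\
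&\leq CH^2\int_J(W_U+\delta)+\frac{C_1}H\int_JW_{S_{2\rho}},
\end{align*}
where $C_1\geq1$ is independent of $H$. Fix $H=4C_1$.

Put $I(\rho,\tau)=\int_{-\tau}^0W_{S_\rho}\,dt$ and $\tau'=\tau+H\epsilon\rho^2$, and assume $\tau'\leq R^2$. Cover $(-\tau,0]$ by consecutive intervals $J^+$, starting from $t=0$. The corresponding intervals $J$ lie in $(-\tau',0]$ and cover each point at most twice. Summing,
\[
I(\rho,\tau)\leq C_2\Big(I(2\rho,\tau')-I(\rho,\tau')+\int_{-\tau'}^0\delta\Big)+\frac12I(2\rho,\tau').
\]
Since $I(\rho,\tau')\geq I(\rho,\tau)$, we conclude that
\begin{equation}\label{eq:fill}
I(\rho,\tau)\leq\vartheta I(2\rho,\tau')+\int_{-\tau'}^0\delta,\qquad\vartheta=\frac{C_2+1/2}{C_2+1}<1.
\end{equation}

\paragraph{Iteration.}
Let $r\leq\varrho\leq\ell r$. Apply \eqref{eq:fill} $j$ times, starting with $\rho=\varrho$ and $\tau=\varrho^2$. The time interval grows in total by at most $H\epsilon\ell^2\varrho^2\leq\varrho^2$. Lemma \ref{lem:cacc} on $S_{2\ell\varrho}\times(-3\varrho^2,0]$ with $b=0$ gives
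\[
I(\ell\varrho,2\varrho^2)\leq C(\varrho^2+\epsilon\ell^2\varrho^2+\ell^2\varrho^4)\leq C\varrho^2.
\]
With \eqref{eq:defect} we obtain $\dis(Q_\varrho)\leq C\vartheta^j+jL^{-6}\leq L^{-5}$. Finally, \eqref{eq:vstep} and Lemma \ref{lem:iter} on $[r,\ell r]$ give
\[
\osc(v,Q_r)\leq C\big(\ell^{-\alpha}+L^{-5/2}+\ell r\big)\leq L^{-2}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:thin}
If $Q\subset\mathcal Q''$ is a box with $|(v)_Q|\geq1/2$, then
\[
|Q\cap\{\omega<\tfrac14\}|\leq Ce^{-L^2/C}|Q|.
\]
\end{lem}
\begin{proof}
Let $y=\max\{|v|,\frac14\}$ and let $Q'\subset Q$ be a box. If $|(v)_{Q'}|\geq\frac18$, then $\osc(y,Q')\leq\osc(v,Q')\leq L^{-2}$ by Lemma \ref{lem:hole}. If $|(v)_{Q'}|<\frac18$, then Lemma \ref{lem:log} and \eqref{eq:JN} show that $y=\frac14$ outside a subset of $Q'$ of density $Ce^{-\sqrt L/C}$. As $y\leq2$, we again have $\osc(y,Q')\leq L^{-2}$. Now apply \eqref{eq:JN} to $y$, noting that $(y)_Q\geq\frac12$ and that $y=\frac14$ wherever $\omega<\frac14$.
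\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $d(x,t)=1-\max\{|x|_\infty,|t|^{1/2}\}$. Let $X_0$ maximise $d^8|\nabla p|$ over $\overline{Q_1}$, and put $M=|\nabla p(X_0)|$. For the gradient bound it suffices to bound $d(X_0)^8M$, so we may assume that this number exceeds $20^8$. Then $M^{-1/8}\leq d(X_0)/20$, and $d\geq\frac{19}{20}d(X_0)$ on $Q_{M^{-1/8}}(X_0)$. Since $(20/19)^8<2$, \eqref{eq:setting} holds. We show that $M$ cannot be large.

The function $r\mapsto|(v)_{Q_r(X_0)}|$ is continuous and tends to $1$ as $r\to0$. By the divergence theorem and $|p|\leq\Lambda$, it is at most $C/(Mr)$, which is less than $\frac12$ at $r=M^{-3/4}$. Let $R<M^{-3/4}$ be the smallest radius at which it equals $\frac12$. Lemma \ref{lem:thin} applies to $Q_\rho(X_0)$ for every $\rho\leq R$. For large $M$ we have
\[
Ce^{-L^2/C}\leq\sigma e^{-kL}=\sigma\epsilon^k,
\]
so \eqref{eq:thin} holds with $\omega_0=\frac14$. Lemmas \ref{lem:decay} and \ref{lem:hole} now give, for all $i\geq0$,
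\[
\osc(v,Q_{2^{-i}R}(X_0))\leq\min\{L^{-2},C2^{-i\alpha}\}\leq CL^{-1}2^{-i\alpha/2}.
\]
Summing \eqref{eq:tele} over $i$, we get
\[
\tfrac12\leq|v(X_0)-(v)_{Q_R(X_0)}|\leq C/\log M.
\]
Hence $M\leq C$, and the gradient bound follows.

For the H\"older estimates, return to \S\ref{sec:structure} with $Q_*=Q_{1/2}$ and with $M\geq2$ a constant that bounds $|\nabla p|$ there. For $\omega_0=\epsilon$ the set in \eqref{eq:thin} is empty. So Lemma \ref{lem:decay} gives
\[
\osc(c,P_r(X))+\osc(v,Q_r(X))\leq Cr^\alpha\qquad(X\in Q_{1/4},\ r\leq\tfrac14).
\]
Campanato's characterisation of H\"older continuity \cite{Campanato} completes the proof.
\end{proof}

We now return to \eqref{eq:pde}.

\begin{lem}\label{lem:global}
Let $s>4$ and $0<\tau<T'\leq T$. Let $(p,c)$ be a strong solution on $\Omega_{T'}$ with $p\in W^{2,1}_{2s}$ and $c\in W^{2,1}_s$. Then
\[
\norm{p}{L^\infty(\Omega_{T'})}\leq\norm{p_0}{L^\infty}+\frac{T\norm{q}{L^\infty}}{\min\phi\,\min_iz_i}
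\]
and
\[
\norm{p}{W^{2,1}_{2s}(\Omega\times(\tau,T'))}+\norm{c}{W^{2,1}_s(\Omega\times(\tau,T'))}\leq C.
\]
The constant is independent of $T'$ and depends on the solution only through $\norm{p_0}{L^\infty}$.
\end{lem}
\begin{proof}
The case $i=0$ of \eqref{eq:div} is a linear equation for $p$ with bounded drift and source $h(c)q$. The weak maximum principle gives the first bound.

\paragraph{H\"older estimates.}
The pressure equation can be written as $\partial_tp=A:\nabla^2p+f$, with
\[
A=\frac{h(c)}{\phi\mu(c)}K,\qquad f=\frac{h(c)}\phi\Big(\dv\Big(\frac K{\mu(c)}\Big)\cdot\nabla p+q\Big).
\]
Divide the remaining equations in \eqref{eq:div} by $\phi$, using
\[
\phi^{-1}\dv\cJ_i=\dv(\phi^{-1}\cJ_i)-\cJ_i\cdot\nabla\phi^{-1}.
\]
Since $|u|$ is comparable to $|\nabla p|$, the system has the structure \eqref{eq:S}. Thus on an interior box of fixed size, rescaled to $Q_1$, the pair $(p,c)$ is of class $\Lambda$, with $\Lambda$ depending on the solution only through $\norm{p_0}{L^\infty}$.

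Near the boundary, let $\Gamma$ parametrise $\partial\Omega$ and use the coordinates
\[
x=\Gamma(\xi_1)-\xi_2(K\nu)(\Gamma(\xi_1)),\qquad\xi_2\geq0.
\]
The equations keep their form, with $\phi$ in \eqref{eq:div} multiplied by the Jacobian. On $\{\xi_2=0\}$ we have $\partial_{\xi_2}p=0$, and the normal fluxes vanish. The off-diagonal entry of the transformed matrix $A$ also vanishes there, being a multiple of $\nabla\xi_1\cdot K\nu=0$.

Extend the off-diagonal matrix entries and the normal components of vectors oddly in $\xi_2$, and all other quantities evenly. Then $p$ remains in $W^{2,1}_s$, the matrix $A$ remains Lipschitz in space with the same bound, and the equations hold across $\{\xi_2=0\}$. The coefficient of $\partial_tc$ is Lipschitz and can be divided out as above. So the extended pair is again of class $\Lambda$ after rescaling. By Theorem \ref{thm:local} and a covering argument, $c$ and $\nabla p$ are bounded in a H\"older space on $\overline\Omega\times[\tau/2,T']$. The same is then true of $A$ and $D(u)$.

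\paragraph{Second derivatives.}
Let $\eta(t)\in[0,1]$ be smooth, with $\eta=0$ for $t\leq\tau/2$ and $\eta=1$ for $t\geq\tau$. Put $Y=\norm{\eta\nabla c}{L^{2s}(\Omega_{T'})}$. For $t\geq\tau/2$ we have $|f|\leq C(1+|\nabla c|)$ and
\[
|\phi\partial_tc_i-D(u):\nabla^2c_i|\leq C(1+|\nabla c|+|\nabla^2p|)(1+|\nabla c|).
\]
Two applications of Theorem \ref{thm:mr} give
\begin{equation}\label{eq:boot}
\norm{\eta p}{W^{2,1}_{2s}}\leq C(1+Y),\qquad\norm{\eta^2c}{W^{2,1}_s}\leq C(1+Y^2).
\end{equation}
By the H\"older bound, $c(t)$ can be approximated uniformly, to any prescribed accuracy, by a function whose $C^2$ norm is bounded in terms of that accuracy. Apply the Gagliardo--Nirenberg inequality
\[
\norm{\nabla y}{L^{2s}(\Omega)}^2\leq C\norm{y}{L^\infty(\Omega)}\norm{y}{W^{2,s}(\Omega)}
\]
to the difference. For every $\delta>0$ this gives $\norm{\nabla c(t)}{L^{2s}}^2\leq\delta\norm{c(t)}{W^{2,s}}+C_\delta$. Hence $Y^2\leq\delta\norm{\eta^2c}{W^{2,1}_s}+C_\delta$, and for small $\delta$ the claim follows from \eqref{eq:boot}.
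\end{proof}

\subsection{Continuous dependence and uniqueness}
\begin{proof}[Proof of Theorem \ref{thm:unique}]
Bars denote quantities belonging to the strong solution, whose gradient is bounded. Put $Y_i=y_i-\bar y_i$. Since $\cJ_i,\cR_i\in L^{4/3}$, we may test \eqref{eq:weak} with $\bar y_i$ times a cut-off in time. We may also multiply the equation for $\bar y_i$ by $y_i$ and by $\bar y_i$. Combining these three identities with \eqref{eq:energy} gives, for almost all $t$,
\begin{equation}\label{eq:rel}
\frac12\int_\Omega\phi Y_i^2\,\Big|_0^t+\int_0^t\!\!\int_\Omega(\cJ_i-\bar\cJ_i)\cdot\nabla Y_i\leq\int_0^t\!\!\int_\Omega(\cR_i-\bar\cR_i)Y_i.
\end{equation}
Write $P=p-\bar p$ and $Z=c-\bar c$; both are bounded. We have
\[
u-\bar u=-\mu(c)^{-1}K\nabla P+O(|Z|),\qquad|u|\leq C(1+|\nabla P|).
\]
As $D$ is Lipschitz, there is $\lambda>0$ such that
\begin{align*}
(\cJ_0-\bar\cJ_0)\cdot\nabla P&\geq\lambda|\nabla P|^2-C|Z|^2,\\
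\sum_{i\geq1}(\cJ_i-\bar\cJ_i)\cdot\nabla Z_i&\geq\lambda(1+|u|)|\nabla Z|^2-C_0(|\nabla P|^2+|Z|^2).
\end{align*}
The functions $h$ and $\beta_i$ are smooth on $\Sigma$, and $|u||Z|\leq C(|Z|+|\nabla P|)$. Therefore
\[
|\cR_i-\bar\cR_i|\leq C(|u||\nabla Z|+|\nabla P|+|Z|)\qquad(0\leq i\leq N).
\]
Since $Y_i$ is bounded, $|u|Y_i^2\leq C(Y_i^2+|\nabla P||Y_i|)$. Using Young's inequality twice, we find for every $\delta>0$
\[
|\cR_i-\bar\cR_i||Y_i|\leq\delta\big(|u||\nabla Z|^2+|\nabla P|^2\big)+C_\delta(P^2+|Z|^2).
\]
To \eqref{eq:rel} with $i=0$, add $\lambda/(2C_0)$ times the sum of \eqref{eq:rel} over $i\geq1$. For small $\delta$ all gradient terms on the right are absorbed, and Gronwall's inequality finishes the proof.
\end{proof}

\subsection{Existence of strong solutions}
\begin{proof}[Proof of Theorem \ref{thm:strong}]
Fix $s>4$. Let $T^*$ be the supremum of those $T'\leq T$ for which there is a strong solution on $\Omega_{T'}$ with $p\in W^{2,1}_{2s}$ and $c\in W^{2,1}_s$. By Theorem \ref{thm:short}, $T^*>0$. Strong solutions are weak solutions, so by Theorem \ref{thm:unique} any two of them agree where both are defined.

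Lemma \ref{lem:global} with $\tau=T^*/2$ shows that the resulting solution has the same regularity on all of $\Omega_{T^*}$. Its trace at $T^*$ satisfies the hypotheses of Theorem \ref{thm:short}. If $T^*<T$, the solution could therefore be continued, a contradiction. By uniqueness, the solution does not depend on $s$.
\end{proof}

\subsection{Weak solutions with bounded data}
\begin{proof}[Proof of Theorem \ref{thm:rough}]
Choose smooth data $(p_0^n,c_0^n)\to(p_0,c_0)$ in $L^2(\Omega)$ that are constant near $\partial\Omega$, with $c_0^n\in\Sigma$ and $|p_0^n|\leq\norm{p_0}{L^\infty}$. Let $(p^n,c^n)$ be the corresponding strong solutions. They are uniformly bounded by Lemma \ref{lem:global}, and they satisfy \eqref{eq:energy} with equality. Taking first $i\geq1$ and then $i=0$, we find
\[
\iint_{\Omega_T}(1+|u^n|)|\nabla c^n|^2+\iint_{\Omega_T}|\nabla p^n|^2\leq C+C\iint_{\Omega_T}|u^n|.
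\]
Since $|u^n|\leq C|\nabla p^n|$, the left hand side is bounded. Hence $|u^n||\nabla c^n|$ is bounded in $L^{4/3}(\Omega_T)$.

By Lemma \ref{lem:global}, a subsequence converges together with its gradients, uniformly on $\overline\Omega\times[\tau,T]$ for each $\tau>0$. The limit $(p,c)$ inherits the bounds of that lemma and the bound above. The terms $\cJ_i^n$, $\cR_i^n$ and $\beta_i(c^n)u^n\cdot\nabla c_i^n$ converge a.e.\ and are bounded in $L^{4/3}$, so they converge in $L^1(\Omega_T)$. This gives \eqref{eq:weak}. The remaining part of $\cJ_i^n\cdot\nabla y_i^n$ is nonnegative, so \eqref{eq:energy} follows from Fatou's lemma.
\end{proof}

\appendix
\section{Proofs}
\begin{proof}[Proof of Lemma \ref{lem:compare}]
Extend $a$ by $I$, and $G$ and $g$ by zero, to $\R^2\times(-1,0)$. Let $y_1$ and $y_2$ be the energy solutions, with zero initial data, of
\[
\partial_ty_1=\dv(a\nabla y_1+G),\qquad\partial_ty_2=\dv(a\nabla y_2)+g.
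\]
The energy estimate gives $\norm{y_2}{L^2}\leq\norm{g}{L^2}$.

Write $a=\lambda(I-b)$, so that $0\leq b\leq(1-\lambda^{-2})I$. The operator $\mathcal T=\lambda\nabla(\partial_t-\lambda\Delta)^{-1}\dv$ has norm at most $1$ on $L^2$. It is bounded on $L^{4/3}$ by the Calder\'on--Zygmund estimate for the heat equation \cite[Chapter IV]{LSU}. By interpolation, its norm on $L^m$ is less than $(1-\lambda^{-2})^{-1}$ for some $m\in(4/3,2)$. Since
\[
\nabla y_1=\mathcal T(\lambda^{-1}G-b\nabla y_1),
\]
a Neumann series, convergent in both $L^2$ and $L^m$, gives $\norm{\nabla y_1}{L^m}\leq C\norm{G}{L^m}$.

Now $y_1$ is the convolution of $G-\lambda b\nabla y_1$ with the gradient of the heat kernel. That gradient lies in $L^k(\R^2\times(0,1))$ for $1\leq k<4/3$. Young's inequality with $\frac1k=\frac32-\frac1m$ gives $\norm{y_1}{L^2}\leq C\norm{G}{L^m}$.

The function $y_3=y-y_1-y_2$ solves $\partial_ty_3=\dv(a\nabla y_3)$ in $Q_1$. The De Giorgi--Nash theorem \cite[Chapter III, \S\S8, 10]{LSU} gives $\osc(y_3,Q_\theta)\leq C\theta^\gamma\osc(y_3,Q_1)$. As $|Q_\theta|=\theta^4|Q_1|$, the claim follows from the triangle inequality.
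\end{proof}

\end{document}
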